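# Long cycles in k-connected bipartite graphs with large degrees on one side

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a $k$-connected bipartite graph, $k\ge2$, with parts $X$ and $Y$, in which every vertex of $X$ has degree at least $\delta$. We prove that if $|Y|<(k+1)\delta-k^2$, then $G$ has a cycle of length at least $2\min\{|X|,\delta\}$. For $k\ge3$ we also determine the exceptions with $|Y|=(k+1)\delta-k^2$. This answers both parts of a question of Kostochka, Lavrov, Luo and Zirlin. The bound was previously known for $k\le3$ under the extra assumption $\delta\ge|X|$.

## 1. Introduction

Let $\mathcal G(n,m,\delta)$ be the set of bipartite graphs with parts $X,Y$ such that $|X|=n\ge2$, $|Y|=m$ and $d(x)\ge\delta$ for all $x\in X$. Write $c(G)$ for the length of a longest cycle of $G$.

### Previous results

Suppose that $G\in\mathcal G(n,m,\delta)$ and $\delta\ge n$. Then $G$ is known to have a cycle covering $X$ in each of the following cases:

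* $m\le2\delta-2$ (Jackson [2]);
* $G$ is 2-connected and $m\le3\delta-5$ (conjectured by Jackson, proved by Kostochka, Luo and Zirlin [4]);
* $G$ is 3-connected and $m\le4\delta-10$ (Kostochka, Lavrov, Luo and Zirlin [3]).

The following construction appears in [3]. Take disjoint complete bipartite graphs with parts $(X_i,Y_i)$, $1\le i\le k+1$, where $|X_i|=n_i\ge1$ and $|Y_i|=\delta-k$. Add $k$ vertices adjacent to all of $X=\bigcup X_i$. The resulting graph $G_k(n_1,\dots,n_{k+1};\delta)$ has
$$m=(k+1)(\delta-k)+k=(k+1)\delta-k^2,$$
and none of its cycles meets every $X_i$. It is $k$-connected if all $n_i\ge k$.

In [3, Section 5] the authors ask two questions for $\delta\ge n$.

1. For $k\ge4$ and $m<(k+1)\delta-k^2$, does every $k$-connected $G\in\mathcal G(n,m,\delta)$ have a cycle covering $X$?
2. For $k\ge3$, are the graphs $G_k(n_1,\dots,n_{k+1};\delta)$ the only extremal examples with $m=(k+1)\delta-k^2$?

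To our knowledge, neither question had been settled for any of these values of $k$.

### New results

We answer both questions affirmatively. We also remove the assumption $\delta\ge n$ and obtain a degree-sum bound.

**Theorem 1.** *Let $k\ge2$ and let $G\in\mathcal G(n,m,\delta)$ be $k$-connected. If $c(G)<2\min\{n,\delta\}$, then some $k+1$ distinct vertices of $X$ have degree sum at most $m+k^2$. In particular,*
$$\delta\ge\frac{m+k^2+1}{k+1}\quad\Longrightarrow\quad c(G)\ge2\min\{n,\delta\}.$$

**Theorem 2.** *Let $k\ge3$ and let $G\in\mathcal G(n,m,\delta)$ be $k$-connected, with $m=(k+1)\delta-k^2$. If $c(G)<2\min\{n,\delta\}$, then $G\cong G_k(n_1,\dots,n_{k+1};\delta)$ for some $n_1,\dots,n_{k+1}\ge k$ with sum $n$.*

The main theorem of [3] is the case $k=3$, $\delta\ge n$ of the displayed implication. Applied to incidence graphs, Theorem 1 shows that every $k$-connected hypergraph with $n$ vertices, $m$ edges and minimum degree at least $\max\{n,(m+k^2+1)/(k+1)\}$ has a hamiltonian Berge cycle.

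The graph $K_{n,\delta}$ shows that the length $2\min\{n,\delta\}$ is best possible. The construction shows that the bound on $m$ is best possible whenever $\delta\ge n\ge k(k+1)$. For $k\ge3$ and $n<k(k+1)$, Theorem 2 improves the bound on $m$ by one; we do not determine the exact threshold in that range.

The proof also gives a version with a weaker connectivity assumption. Say that $X$ is *$k$-connected in $G$* if no two vertices of $X$ can be separated by deleting fewer than $k$ other vertices.

**Theorem 3.** *Let $k\ge2$, let $G\in\mathcal G(n,m,\delta)$, and suppose that $X$ is $k$-connected in $G$. If $c(G)<2\min\{n,\delta-k+1\}$, then some $k+1$ distinct vertices of $X$ have degree sum at most $m+k^2$.*

**Corollary 4.** *Let $k\ge2$ and $G\in\mathcal G(n,m,\delta)$, with $n\le\delta+1$ and $m<(k+1)\delta$. Then $X$ can be covered by at most $k$ vertex-disjoint paths.*

*Proof.* Add to $Y$ a set of $k$ new vertices adjacent to all of $X$. Theorem 3, with $m+k$ and $\delta+k$ in place of $m$ and $\delta$, gives a cycle covering $X$. Delete the new vertices from it, or delete one edge if it uses none of them. ∎

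### Method

As in the Chvátal–Erdős argument [1], we take a vertex outside a longest cycle and the successors of $k$ attachments of its component. From [3, 4] we take the use of common neighbours outside the cycle, and from [3] the choice of a smallest component.

The neighbourhoods of these $k+1$ vertices may overlap heavily on the cycle. The new step, Lemma 9, compensates for this overlap. Using a sequence of rotations in the style of Pósa [5], we show that any overlap beyond $k^2$ forces at least as many vertices of $Y$ to lie outside all $k+1$ neighbourhoods.

The only external result we use is Menger's theorem, mainly in its fan form. If $H$ is $r$-connected, $y\in V(H)$, $S\subseteq V(H)\setminus\{y\}$ and $|S|\ge r$, then there is an *$r$-fan* from $y$ to $S$. This is a set of $r$ paths from $y$ to $S$ that pairwise share only $y$ and meet $S$ only in their last vertices.

## 2. Setup

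Throughout, $k\ge2$, $G\in\mathcal G(n,m,\delta)$, and $X$ is $k$-connected in $G$. By Menger's theorem $G$ has a cycle. We write $c(G)=2\ell$ and assume $\ell<n$.

Consider the pairs $(C,D)$ in which $C$ is a longest cycle and $D$ is the vertex set of a component of $G-V(C)$ with $D\cap X\ne\emptyset$. Call such a pair *optimal* if $|D|$ is minimum. Fix an optimal pair and an orientation of $C$.

We write $v^+$ and $v^-$ for the successor and predecessor of $v$ on $C$, and $v^{++}=(v^+)^+$. The forward arc from $u$ to $v$ is $C[u,v]$. When describing paths and cycles we write $u\overrightarrow Cv$ for this arc and $v\overleftarrow Cu$ for its reverse. We use the same notation for oriented paths.

Let $A$ be the set of vertices of $C$ with a neighbour in $D$; these are the *attachments*. Put
$$W=(X\cap V(C))\cup A .$$
For distinct $u,v\in A$, we write $uDv$ for a $u$–$v$ path whose interior is nonempty and contained in $D$.

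**Lemma 5.**

(a) *No cycle contains $W$ and meets $D$.*

(b) *For distinct $u,v\in A$, the interior of $C[u,v]$ contains a vertex of $X$.*

(c) *$|A|\ge k$.*

*Proof.* (a) Such a cycle $C'$ is a longest cycle and contains no vertex of $X\setminus V(C)$. Take $x\in D\cap X$. Since $A\subseteq V(C')$, the component of $G-V(C')$ containing $x$ lies in $D\setminus V(C')$. This contradicts optimality.

(b) We may assume that $v$ is the next attachment after $u$. If the claim fails, the cycle $v\overrightarrow CuDv$ contradicts (a).

(c) Some vertex of $X\cap V(C)$ is not in $A$. This follows from $\ell\ge2$ if $|A|\le1$, and otherwise from (b) applied to consecutive attachments. The set $A$ separates this vertex from $D\cap X$. ∎

Choose any $x_*\in D\cap X$ and any $k$ attachments $u_1,\dots,u_k$ in cyclic order. Indices lie in $\{1,\dots,k\}$ and are read modulo $k$. Let $x_i$ be the first vertex of $X$ strictly after $u_i$ on $C$. Define
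$$I=\{x_1,\dots,x_k,x_*\},\qquad Q_i=C[x_i,u_{i+1}],\qquad P_i=C[x_i,u_i],\qquad F_i=N(x_i)\setminus V(P_i).$$
We call the $Q_i$ *segments* and identify them with their vertex sets.

By Lemma 5(b), the $x_i$ are distinct and lie outside $A$, and the segments are disjoint. The only vertices of $C$ in no segment are the vertices $u_i^+$ with $u_i\in X$, and these lie outside $W$. The set $F_i$ consists of the neighbours of $x_i$ outside $C$, together with $u_i^+$ if $u_i\in X$.

**Lemma 6.** *The only neighbour in $I$ of a vertex of $F_i$ is $x_i$. The sets $F_1,\dots,F_k,D$ are pairwise disjoint. Every vertex with at least two neighbours in $I$ lies in a segment.*

*Proof.* Since $x_i\notin A$, the vertex $x_i$ has no neighbour in $D$. Thus $F_i$ misses $D\cup A$, which contains $N(x_*)$. For $j\ne i$, the path
$$x_i\overrightarrow Cu_j\,D\,u_i\overleftarrow Cx_j$$
contains $W$, meets $D$ and avoids $F_i$. By Lemma 5(a), no vertex of $F_i$ is adjacent to $x_j$. This proves the first two assertions. A vertex of $N(I)$ in no segment lies in $D$ or in some $F_i$, which gives the third. ∎

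## 3. Good paths

A path $P$, oriented from $z$ to $u$, is *good* if

* $z\in X\setminus A$ and $u\in A$;
* $P$ contains $W$, avoids $D$, and has exactly $\ell$ vertices in $X$;
* no edge of $P$ has both ends in $A$.

For such a path put $F(P)=N(z)\setminus V(P)$. This set misses $D\cup W$. Each $P_i$ is good, and $F(P_i)=F_i$.

**Lemma 7.** *Suppose that either $\ell\le\delta-k$, or $G$ is $k$-connected and $\ell<\delta$. Then $|F(P)|\ge k$ for every good path $P$.*

*Proof.* Let $P$ run from $z$ to $u$. It has $\ell$ vertices in $Y$ if $u\in Y$, and $\ell-1$ if $u\in X$. Hence $|F(P)|\ge\delta-\ell$, which settles the first case. Assume from now on that $G$ is $k$-connected and $\ell<\delta$.

Call $v\in A\setminus\{u\}$ *blocking* if some path $vDu$ has at least one interior vertex in $X$ when $v\in X$, or at least two when $v\in Y$.

For blocking $v$, let $\beta(v)$ be the first vertex of $Y$ strictly after $v$ on $P$. Since no edge of $P$ has both ends in $A$, the vertex $\beta(v)$ exists and the map $\beta$ is injective. Moreover $z$ is not adjacent to $\beta(v)$, since otherwise the cycle
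$$z\overrightarrow Pv\,D\,u\overleftarrow P\beta(v)\,z$$
would have more than $\ell$ vertices in $X$. As $d(z)\ge\ell+1$, it suffices to find $k-1$ blocking vertices if $u\in Y$, and $k-2$ if $u\in X$.

*Case 1: $u\in Y$.* Suppose first that $u$ has two neighbours in $D$. Then every $v\in A\setminus\{u\}$ is blocking. Indeed, every path $vDu$ has an interior vertex in $X$, and if $v\in Y$ we can choose the path so that the neighbours of $v$ and $u$ on it are different.

Now suppose that $u$ has a unique neighbour $x\in D$. Since $\delta>\ell$, the vertex $x$ has a neighbour $y\in D$. Take a $(k-1)$-fan from $y$ to $V(C)$ in $G-x$. Its ends lie in $A\setminus\{u\}$. Joining each fan path to the path $yxu$ shows that all $k-1$ ends are blocking.

*Case 2: $u\in X$.* Choose $y\in N(u)\cap D$ and $x\in N(y)\cap D$. Since $u^+\notin A$, the vertex $x$ has at most $\ell-1\le\delta-2$ neighbours on $C$. So it has a neighbour $y'\in D\setminus\{y\}$.

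Take a $(k-1)$-fan from $y'$ to $V(C)\cup\{y\}$ in $G-x$. Joining a fan path to $y'xyu$ shows that every end other than $u$ and $y$ is blocking. We are therefore done unless the fan contains both a path $R_u$ ending at $u$ and a path $R_y$ ending at $y$.

In that case put $K=(V(R_u)\cup V(R_y)\cup\{x\})\setminus\{u\}\subseteq D$. For each $t\in K$ there is a $t$–$u$ path within $K\cup\{u\}$ that contains a vertex of $(K\cap X)\setminus\{t\}$:

* if $t\in V(R_u)$, follow $R_u$ to $y'$ and then take $y'xyu$;
* if $t\in V(R_y)\setminus\{y'\}$, follow $R_y$ to $y$, take $yxy'$, and then follow $R_u$;
* if $t=x$, go to $y$, follow $R_y$ to $y'$, and then follow $R_u$.

Given $v\in A\setminus\{u\}$, take a path from $v$ through $D$ that stops at its first vertex $t$ in $K$, and continue as above. The resulting path $vDu$ has an interior vertex in $X$ strictly after $t$. If $v\in Y$, the neighbour of $v$ on the path is a second interior vertex in $X$. Thus all vertices of $A\setminus\{u\}$ are blocking. ∎

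Let $P$ be a good path starting at $z$, and let $v\in V(C)$. We say that $P$ *reaches* $v$ if either

* $v\in Y$ and $v$ is adjacent to $z$, or
* $v\in X$ and $v$ has a neighbour in $F(P)$.

If $v\ne z$, there is then a $z$–$v$ path of length one or two whose interior lies in $F(P)$. We call it a *link* and denote it by $z\frown v$ or $v\frown z$.

We say that *$x_i$ reaches $v$* if $P_i$ does, and that *$x_*$ reaches $v$* if $v\in A$. Thus every member of $I$ reaches all its neighbours on $C$.

**Lemma 8.** *Let $1\le b\le j\le k$. Let $v$ strictly precede $w$ in $Q_j$, with no vertex of $W$ strictly between them. Let $P$ be a good path that ends with the arc $C[v,u_b]$ and reaches $w$. Then:*

(a) *$x_*$ does not reach $v$;*

(b) *if $j<a\le k$ and $F_a$ is disjoint from both $F(P)$ and $V(P)\setminus V(C)$, then $x_a$ does not reach $v$.*

*Proof.* Let $z$ be the first vertex of $P$. If (a) fails, consider the cycle
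$$z\overrightarrow Pv\,D\,u_b\overleftarrow Cw\frown z .$$
If (b) fails, note that $v,w,u_a,x_a,u_b$ occur on $P$ in this order, possibly with $w=u_a$, and consider
$$z\overrightarrow Pv\frown x_a\overrightarrow Cu_b\,D\,u_a\overleftarrow Cw\frown z .$$
This is also a cycle. Indeed, the interiors of the two links are disjoint and avoid $D$. An interior vertex of $w\frown z$ lies outside $P$. An interior vertex of $v\frown x_a$ either lies outside $P$, or is $u_a^+$ with $u_a\in X$, a vertex that is not otherwise used.

In both cases the cycle contains $W$ and meets $D$, contrary to Lemma 5(a). ∎

## 4. Proof of Theorems 1 and 3

Put $U=Y\setminus N(I)$.

For each $j$, define the *$j$-list* to be the following ordering of $I$:
$$x_j,\ x_{j-1},\ \dots,\ x_{j-k+1},\ x_* .$$
It has $k$ *gaps* between consecutive entries, one immediately after each $x_s$. A vertex $y\in Y\cap Q_j$ *spans* a gap of the $j$-list if it has a neighbour on each side of that gap.

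Let $h(s,j)$ be the number of vertices of $Y\cap Q_j$ that span the gap after $x_s$ in the $j$-list, and put
$$r_s=\sum_{j=1}^k\max\{h(s,j)-1,\,0\}.$$

**Lemma 9.** *For each $s$ there are $r_s$ good paths $P$ whose sets $F(P)$ are pairwise disjoint subsets of $U$.*

*Proof.* By renumbering cyclically we may assume $s=1$. Call $y\in Y\cap Q_j$ *split* if it has a neighbour in $\{x_1,\dots,x_j\}$ and a neighbour in $\{x_{j+1},\dots,x_k,x_*\}$. (For $j=k$ the latter set is $\{x_*\}$.) Then $Q_j$ contains exactly $h(1,j)$ split vertices.

Consider the $r_1$ pairs $(y,y')$ of split vertices in a common segment such that $y'$ is the next split vertex after $y$. We process these pairs in their order along $C[x_1,u_1]$ and construct one good path for each.

When we process a pair $(y,y')$ in $Q_j$, the *active* paths are $P_1,\dots,P_j$ and the paths already constructed. We maintain the following properties at each step.

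1. The sets $F_1,\dots,F_k$ and the sets $F(P)$ of the constructed paths are pairwise disjoint, and the latter are subsets of $U$.
2. Every active path ends with the arc $C[y,u_b]$ for some $b\le j$.
3. For every active path $P$, each vertex of the symmetric difference $V(P)\,\triangle\,V(C)$ lies in $F(\widetilde P)$ for some active path $\widetilde P$.

Initially property 1 holds by Lemma 6. The paths $P_1,\dots,P_j$ always satisfy properties 2 and 3.

*Construction.* Call a vertex of $C[y,y']$ *left* if an active path reaches it, and *right* if one of $x_{j+1},\dots,x_k,x_*$ reaches it. Then $y$ is right and $y'$ is left. Choose a right vertex $v$ and a left vertex $w$ on $C[y,y']$, with $v$ strictly before $w$, so that $C[v,w]$ is as short as possible. The interior vertices of $C[v,w]$ are then neither left nor right. In particular they lie outside $A$.

Let $P$ be an active path reaching $w$, say from $e$ to $u_b$. By properties 1 and 3, for $j<a\le k$ the set $F_a$ is disjoint from $F(P)$ and from $V(P)\setminus V(C)$. Since $v$ is right, Lemma 8 shows that the interior of $C[v,w]$ meets $W$. Hence it meets $X$.

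Let $z$ be the last vertex of $X$ in this interior, and define
$$P'=z\overleftarrow Pe\frown w\overrightarrow Cu_b .\tag{1}$$
There are two possibilities.

* If $w\in Y$, then $w=z^+$ and $V(P')=V(P)$.
* If $w\in X$, then $w=z^{++}$ and $V(P')=(V(P)\setminus\{z^+\})\cup\{q\}$, where $q\in F(P)$ is the middle vertex of the link. In this case $z^+$ is neither left nor right, and $z^+\in F(P')$.

In either case $z\notin A$, no vertex of $W$ is lost, and every new edge is incident with $e$ or $q$, which lie outside $A$. So $P'$ is good.

*Verification.* The path $P'$ ends with $C[y',u_b]$, so it satisfies property 2 at all later steps. The description of $V(P')$ shows that it satisfies property 3 as well.

Since $z$ is neither left nor right, it has no neighbour in any of the sets already listed in property 1. So $F(P')$ is disjoint from all of them. It remains to show that every $p\in F(P')$ lies in $U$.

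Suppose $p\notin V(C)$. Then $p\notin F_1\cup\dots\cup F_k$, and $p\notin D$ because $z\notin A$. Hence $p\in U$.

Suppose $p\in V(C)$. By property 3 and the disjointness just proved, $p\in V(P)$. Hence $w\in X$ and $p=z^+$. This vertex is neither left nor right, so it has no neighbour in $I$. ∎

**Proof of Theorems 1 and 3.** Under the hypotheses of either theorem, $\ell<n$ and Lemma 7 applies. By Lemmas 7 and 9,
$$kr_s\le|U|\qquad(1\le s\le k).$$
Let $d_I(y)=|N(y)\cap I|$. By Lemma 6, a vertex $y$ with $d_I(y)\ge2$ lies in some $Q_j$. It spans at least $d_I(y)-1$ gaps of the $j$-list. Therefore
$$
\begin{aligned}
(k+1)\delta\le\sum_{x\in I}d(x)&=|N(I)|+\sum_{y\in N(I)}\bigl(d_I(y)-1\bigr)\\
&\le|N(I)|+\sum_{s=1}^k\sum_{j=1}^kh(s,j)\\
&\le|N(I)|+k^2+\sum_{s=1}^kr_s\\
&\le|N(I)|+k^2+|U|=m+k^2 .
\end{aligned}\tag{2}
$$
Since $|I|=k+1$, both theorems follow. ∎

## 5. Proof of Theorem 2

Now let $k\ge3$, let $G$ be $k$-connected, and suppose that $\ell<\min\{n,\delta\}$ and $m=(k+1)\delta-k^2$. Equality holds throughout (2). This is so for every optimal pair, for either orientation, and for every choice of $x_*$ and $u_1,\dots,u_k$. For all these choices we obtain:

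* **(E1)** every vertex of $I$ has degree exactly $\delta$;
* **(E2)** the neighbours in $I$ of each $y\in Y\cap Q_j$ are consecutive in the $j$-list;
* **(E3)** every gap of the $j$-list is spanned by a vertex of $Q_j$;
* **(E4)** $|U|=kr_s$ for every $s$.

### Step 1. The structure of $D$

By (E3) for the last gap, $x_*$ has a neighbour in every segment. Given $u\in A$, choose $u_2=u$ and let $u_1$ be the attachment immediately before $u$. Then $Q_1\cap A=\{u\}$, so $u$ is adjacent to $x_*$.

As $x_*$ was arbitrary, $A\subseteq Y$ and every attachment is adjacent to all of $D\cap X$. Consequently the segments partition $V(C)$, and $F_i=N(x_i)\setminus V(C)$.

Since $\delta>\ell$, the set $D\cap Y$ is nonempty. Each of its vertices has at least $k\ge3$ neighbours, all in $D$. So any two attachments are joined through $D$ by a path with two interior vertices in $X$. Since $C$ is a longest cycle,

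$$\text{the arc between any two consecutive attachments contains at least two vertices of }X.\tag{3}$$

In particular $|A|\le\ell-1\le\delta-2$, so every vertex of $D\cap X$ has at least two neighbours in $D$. It follows that $D$ contains a path $x'yxy'x''$ with $x',x,x''\in X$. Hence any two attachments are joined through $D$ by a path with three interior vertices in $X$.

### Step 2. $U$ is empty

Suppose $U\ne\emptyset$. By (E4) we have $r_1\ge1$, and by Lemma 7 every path $P$ constructed in Lemma 9 for $s=1$ has $|F(P)|=k$. Let $P$ be the first of them. It runs from some $z$ to some $u_b$, and is obtained from $P_b$ by one application of (1).

Let $y_1,\dots,y_\ell=u_b$ be the vertices of $Y$ on $P$, in order, and let $J=\{p<\ell:y_p\in A\}$. Then $|J|\ge k-1\ge2$.

If $p\in J$, $t\in\{1,2\}$ and $p+t\le\ell$, then $z$ is not adjacent to $y_{p+t}$. Otherwise Step 1 gives a cycle
$$z\overrightarrow Py_p\,D\,u_b\overleftarrow Py_{p+t}\,z$$
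with $\ell-t+3>\ell$ vertices in $X$.

On the other hand, $z$ has at least $\delta-k\ge\ell-(k-1)$ neighbours on $P$. So its non-neighbours among $y_1,\dots,y_\ell$ are exactly the vertices $y_{p+1}$ with $p\in J$. Hence $p\in J$ and $p\le\ell-2$ imply $p+1\in J$. Since $|J|\ge2$, we get $y_{\ell-2},y_{\ell-1},y_\ell\in A$.

Thus two interior vertices of $P$ in $X$ have both their $P$-neighbours in $A$. However, by (1), an interior vertex of $P$ in $X\setminus\{x_b\}$ either has the same two neighbours on $P$ as on $C$, or has the link vertex $q\notin A$ as a $P$-neighbour. By (3), it cannot have both $P$-neighbours in $A$. This contradiction shows that $U=\emptyset$.

### Step 3. Labels

Every vertex of $C$ is now reached by a member of $I$. For vertices of $Y$ this holds because $U=\emptyset$. A vertex of $X\cap V(C)$ has a neighbour outside $C$, since $\delta>\ell$. That neighbour is not in $D$, since $A\subseteq Y$, so it lies in some $F_i$.

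We claim the following monotonicity property.

> **(M)** If $v$ strictly precedes $w$ in $Q_j$, $x\in I$ reaches $v$, and $x'\in I$ reaches $w$, then $x$ does not come after $x'$ in the $j$-list.

As every vertex is reached, it suffices to prove this for $w=v^+$. Suppose $x$ comes after $x'$. Then $x'\ne x_*$, and we may renumber cyclically so that $x'=x_1$. Now $x\in\{x_{j+1},\dots,x_k,x_*\}$, which contradicts Lemma 8 with $P=P_1$. This proves (M).

If two members of $I$ reached the same vertex of $X\cap Q_j$, then by (M) no vertex of $Q_j$ would span a gap between them. This contradicts (E3). So each $v\in X\cap V(C)$ has a unique *label* $\lambda(v)\in\{1,\dots,k\}$ such that
$$\emptyset\ne N(v)\setminus V(C)\subseteq F_{\lambda(v)} .$$
Clearly $\lambda(x_j)=j$.

Let $t_j=u_{j+1}^-$ be the last vertex of $X$ in $Q_j$. By (3), $t_j\ne x_j$. Assign to each $y\in Y\cap Q_j$ an interval of the $j$-list as follows:

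* if $y\ne u_{j+1}$, take the interval from $x_{\lambda(y^-)}$ to $x_{\lambda(y^+)}$;
* if $y=u_{j+1}$, take the interval from $x_{\lambda(t_j)}$ to $x_*$.

By (M), the nonempty set $N(y)\cap I$ lies in the interval of $y$, and each gap lies inside the interval of exactly one $y$. By (E3), $y$ is therefore adjacent to both ends of its interval. By (E2), *$N(y)\cap I$ is exactly the interval of $y$.* This has three consequences.

* **(L1)** Both neighbours on $C$ of a vertex $v\in X\cap V(C)$, namely $v^-$ and $v^+$, are adjacent to $x_{\lambda(v)}$.
* **(L2)** If $x_j$ and $t_j$ have no common neighbour outside $C$, that is, if $\lambda(t_j)\ne j$, then $x_{j-1}$ has a neighbour in $C[x_j,t_j]$.
* **(L3)** No entry after $x_{\lambda(t_j)}$ in the $j$-list has a neighbour in $C[x_j,t_j]$.

Applying (L3) to $x_*$ and using Step 1, we get $A=\{u_1,\dots,u_k\}$.

When the orientation of $C$ is reversed, $t_1,\dots,t_k$ take over the roles of the $x_i$. So for each $v\in X\cap V(C)$ there is a unique index $\mu(v)$ such that $v$ and $t_{\mu(v)}$ have a common neighbour outside $C$. Moreover $t_{\mu(v)}$ is adjacent to $v^-$, to $v^+$, and to all of $N(v)\setminus V(C)$.

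Each of the statements $\lambda(t_j)=i$ and $\mu(x_i)=j$ says that $x_i$ and $t_j$ have a common neighbour outside $C$. Hence $f(j)=\lambda(t_j)$ defines a permutation of $\{1,\dots,k\}$, with inverse $i\mapsto\mu(x_i)$.

### Step 4. $f$ is the identity

First suppose that $f(j)=i\notin\{j,j+1\}$. By (L1) in the two orientations, $x_iu_{j+1}$ and $u_it_j$ are edges. The cycle
$$C'=u_i\,t_j\overleftarrow Cx_i\,u_{j+1}\overrightarrow Cu_i$$
has the same vertex set as $C$, so $(C',D)$ is an optimal pair.

Orient $C'$ as written. Then $t_j\overleftarrow Cx_ju_j$ is one of its segments, and the preceding segment is $Q_{i-1}$, which starts at $x_{i-1}$. Since $f(j)\ne j$, the vertices $t_j$ and $x_j$ have no common neighbour outside $C'$. By (L2) for $C'$, the vertex $x_{i-1}$ has a neighbour in $C[x_j,t_j]$. But $x_{i-1}$ comes after $x_i$ in the $j$-list of $C$, because $i\ne j+1$. This contradicts (L3).

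Thus $f(j)\in\{j,j+1\}$ for all $j$. Since $f$ is a permutation, either it is the identity or $f(j)=j+1$ for all $j$.

Suppose the latter holds, so that $\mu(x_i)=i-1$ for all $i$. Since $\lambda(x_1)=1$ and $\lambda(t_1)=2$, there are vertices $v,v^{++}\in X\cap Q_1$ with $\lambda(v)=1$ and $\lambda(v^{++})=i\in\{2,\dots,k\}$. Choose $q\in N(v)\cap F_1$ and $q'\in N(v^{++})\cap F_i$.

Since $\mu(x_1)=k$, the vertex $q$ is adjacent to $t_k$. Since $\mu(x_i)=i-1$, the vertex $x_i^+$ is adjacent to $t_{i-1}$. So
$$x_*\,u_1\overrightarrow Cv\;q\;t_k\overleftarrow Cx_i^+\;t_{i-1}\overleftarrow Cv^{++}\;q'\;x_i\,u_i\,x_*$$
is a cycle containing $x_*$ and all of $X\cap V(C)$. This is impossible, so $f$ is the identity.

### Step 5. Identifying the graph

By (M), all vertices of $X\cap Q_j$ now have label $j$. The description of $N(y)\cap I$ in Step 3, together with Lemma 6, shows that each attachment is adjacent to all of $I$, while every other vertex of $Y$ has exactly one neighbour in $I$. So $Y$ is the disjoint union of $A$ and the sets
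$$Y_*=N(x_*)\setminus A=D\cap Y,\qquad Y_i=N(x_i)\setminus A=F_i\cup\bigl((Y\cap Q_i)\setminus\{u_{i+1}\}\bigr).$$
By (E1), each of these $k+1$ sets has size $\delta-k$.

Put $S_i=Y_i\cup(X\cap Q_i)$. For every $v\in S_i$ there is a $v$–$u_{i+1}$ path $R(v)$ within $S_i\cup\{u_{i+1}\}$ that contains $X\cap Q_i$:

* if $v\in F_i$, take $v\,x_i\overrightarrow Cu_{i+1}$;
* if $v\in X\cap Q_i$, take $v\overleftarrow Cx_i\,v^+\overrightarrow Cu_{i+1}$;
* if $v\in Y_i\cap Q_i$, take $v\overleftarrow Cx_i\,q\,v^+\overrightarrow Cu_{i+1}$, where $q\in N(v^+)\cap F_i$.

Suppose that $v\in S_i$ and $v'\in S_j$, with $i\ne j$, are adjacent or have a common neighbour in $X\setminus(V(C)\cup D)$. The path
$$x_i\overrightarrow Cu_j\,x_*\,u_i\overleftarrow Cx_j$$
begins with $Q_i$ and ends with the reverse of $Q_j$. Replace these two parts by $R(v)$ and the reverse of $R(v')$, and close the path using the edge or the common neighbour. The resulting cycle contains $x_*$ and all of $X\cap V(C)$, which is impossible.

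A vertex of $X\setminus D$ has no neighbour in $Y_*$, because $A\subseteq Y$. By the previous paragraph, its neighbourhood therefore lies in $A\cup Y_i$ for a single $i$. The neighbourhood of a vertex of $X\cap D$ lies in $A\cup Y_*$.

Each of the sets $A\cup Y_1,\dots,A\cup Y_k,A\cup Y_*$ has exactly $\delta$ elements, so the neighbourhood of every vertex of $X$ equals one of them. Hence $G\cong G_k(n_1,\dots,n_{k+1};\delta)$. Finally, the sets $Y_1,\dots,Y_k,Y_*$ are nonempty and $G$ has minimum degree at least $k$, so every $n_i\ge k$. ∎
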